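# A Koch–Tataru theorem for magnetohydrodynamics in exterior domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove global existence, uniqueness and decay for the incompressible MHD system outside a no-slip, perfectly conducting obstacle in $\mathbb R^3$, for initial data that are small in $BMO^{-1}$. The obstacle may have any topology, and an arbitrarily large harmonic field may be added to the initial magnetic field. This extends Yamaguchi's theorem for small $L^3$ data and simply connected obstacles. With zero magnetic field it gives the Koch–Tataru theorem for the exterior Navier–Stokes problem.

## 1. Introduction

Let $\mathcal O\Subset B_{R_0}\subset\mathbb R^3$ be an open set with $C^{2,1}$ boundary $\Gamma$, and assume that $\Omega=\mathbb R^3\setminus\overline{\mathcal O}$ is connected. Let $\nu$ be the unit normal pointing into $\Omega$. We study
$$
\begin{cases}
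\partial_tv-\Delta v+\nabla p=\operatorname{div}(B\otimes B-v\otimes v),\\
\partial_tB-\Delta B=\operatorname{curl}(v\times B),\qquad \operatorname{div}v=\operatorname{div}B=0,\\
v=0,\quad B\cdot\nu=0,\quad \operatorname{curl}B\times\nu=0\quad\text{on }\Gamma .
\end{cases}\tag{MHD}
$$
Put
$$\mathcal H=\{h\in L^2(\Omega):\operatorname{curl}h=0,\ \operatorname{div}h=0,\ h\cdot\nu=0\}.$$
For every $H\in\mathcal H$, the pair $\hat H=(0,H)$ is a stationary solution. The dimension of $\mathcal H$ is the number of handles of the obstacle [HKSSY].

### 1.1. Previous results

Yamaguchi [Y] proved that if $\mathcal O$ is simply connected, then small data in $L^3_\sigma\times L^3_\sigma$ generate a unique global strong solution, which tends to zero. I know of no larger critical class for (MHD) in an exterior domain. Later work such as [YZZ] treats variable density with Sobolev data.

For the exterior Navier–Stokes problem ($B=0$), the largest classes of small data that I know are:

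- $L^{3,\infty}_\sigma$, due to Kozono and Yamazaki [KY];
- the closure of $C^\infty_{c,\sigma}$ in $\dot B^{-1+3/p}_{p,\infty}$ for $3<p<\infty$, due to Chang and Jin [CJ].

In $\mathbb R^3$, Koch and Tataru [KT] reached the larger space $BMO^{-1}$, and Miao, Yuan and Zhang [MYZ] extended their theorem to MHD. The Navier–Stokes equations are ill-posed in the still larger space $\dot B^{-1}_{\infty,\infty}$ [BP]. To my knowledge, the Koch–Tataru theorem has not previously been proved in an exterior domain with the no-slip condition, even for $B=0$.

### 1.2. Data and solutions

Functions on $\Omega$ are extended by zero when necessary, and $(f,g)=\int_\Omega f\cdot g$. The Koch–Tataru norms are
$$\|u\|_{X_T}=\sup_{0<t<T}t^{1/2}\|u(t)\|_\infty+\sup_{x,\ R^2<T}\Big(R^{-3}\int_0^{R^2}\!\!\int_{B_R(x)}|u|^2\Big)^{1/2},$$
$$\|G\|_{Y_T}=\sup_{0<t<T}t\|G(t)\|_\infty+\sup_{x,\ R^2<T}R^{-3}\int_0^{R^2}\!\!\int_{B_R(x)}|G|,$$
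and $\|a\|_{BMO^{-1}}=\|e^{t\Delta}a\|_{X_\infty}$.

A pair $u_0=(a,b_0)\in BMO^{-1}(\mathbb R^3)$ is **admissible** if both fields are solenoidal in $\mathbb R^3$ and $\operatorname{supp}b_0\subset\overline\Omega$.

A **test pair** is a pair $\Phi=(\phi,\varphi)\in H^2(\Omega)$ with bounded support such that $\operatorname{div}\phi=0$ and, on $\Gamma$,
$$\phi=0,\qquad \varphi\cdot\nu=0,\qquad \operatorname{curl}\varphi\times\nu=0.$$
Since $BMO^{-1}\subset H^{-1}_{\rm loc}$, we can define $\langle u_0,\Phi\rangle$ by extending $\phi$ by zero and $\varphi$ to any compactly supported $H^1$ field. For a matrix field $F$ and a vector field $E$, write $G=(F,E)$ and
$$\langle\mathbf DG,\Phi\rangle=-(F,\nabla\phi)+(E,\operatorname{curl}\varphi).$$

**Definition.** A pair $u=(v,b)$ on $\Omega\times(0,T)$, belonging to $X_{T'}$ for all $T'<T$, solves the *linear problem with datum $u_0$ and force $G$* if the following hold.

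- **(S1)** For each $t$, the zero extensions of $v(t)$ and $b(t)$ are solenoidal in $\mathbb R^3$, and $e^{\tau\Delta}v(t)\to0$ in $\mathcal S'$ as $\tau\to\infty$.
- **(S2)** For each test pair, $(u(t),\Phi)$ is locally absolutely continuous on $(0,T)$, tends to $\langle u_0,\Phi\rangle$ as $t\to0$, and satisfies
$$\tfrac d{dt}(u,\Phi)=(u,\Delta\Phi)+\langle\mathbf DG,\Phi\rangle .$$

Let $Q$ be the symmetric bilinear map with $Q(u,u)=(b\otimes b-v\otimes v,\ v\times b)$. A *solution of* (MHD) is a solution of the linear problem with $G=Q(u,u)$.

This is the usual very weak formulation. In particular, the velocity attains its datum against solenoidal test fields. The limit in (S1) excludes flows driven by a pressure gradient at infinity.

### 1.3. Results

**Theorem 1.** For every $\Lambda\ge0$ there are $\varepsilon_0,C>0$, depending only on $\Omega$ and $\Lambda$, with the following property. Let $H\in\mathcal H$ satisfy $\|H\|_2\le\Lambda$, and let $u_0=(a,b_0)$ be admissible with
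$$\varepsilon:=\|u_0\|_{BMO^{-1}}\le\varepsilon_0 .$$
Then (MHD) has a global solution $(v,B)$ with datum $(a,H+b_0)$, and there is $H_*\in\mathcal H$ with $\|H_*-H\|_2\le C\varepsilon$, such that:

1. $\|(v,B-H_*)\|_{X_\infty}\le C\varepsilon$. In particular, $\|(v,B-H_*)(t)\|_\infty\le C\varepsilon t^{-1/2}$.
2. The solution is strong for $t>0$: its time derivative and its spatial derivatives up to order two lie in $L^2_{\rm loc}(\overline\Omega\times(0,\infty))$, and the boundary conditions hold as traces.
3. Let $U$ be the Koch–Tataru solution of the MHD system in $\mathbb R^3$ with datum $u_0$. Then
$$\|(v,B-H_*)(t)-U(t)\|_{L^2(\Omega)}\le C\varepsilon(1+t^{-3/8})\quad(t>0),$$
$$\|(v,B-H_*)(t)-U(t)\|_{L^3(\Omega)}\le C\varepsilon t^{-1/4}\quad(t\ge1).$$
4. It is the only solution with this datum that satisfies $\lim_{T\to0}\|(v,B)\|_{X_T}\le\varepsilon_1$. Here $\varepsilon_1>0$ depends only on $\Omega$.

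Theorem 1 goes beyond the results of §1.1 in three ways.

- **Larger data.** It covers small data in $L^3_\sigma(\Omega)$ and $L^{3,\infty}_\sigma(\Omega)$, and small admissible data in $\dot B^{-1+3/p}_{p,\infty}$. The gain is strict. For $0\ne\theta\in C_c^\infty(\Omega)$, the fields $\operatorname{curl}(\theta(x)\sin(nx_3)e_2)$ are bounded in $BMO^{-1}$, while their $L^{3,\infty}$ and Besov norms grow like $n$ and $n^{3/p}$. Taking instead $\theta=0$ near $\overline{\mathcal O}$ and $\theta=1$ near infinity gives admissible data with no spatial decay.
- **Arbitrary topology and large fields.** Every harmonic equilibrium, whatever its size, is stable under small $BMO^{-1}$ perturbations.
- **An asymptotic profile.** The solution approaches $\hat H_*+U$ in the critical norm $L^3$, although neither need belong to $L^3$.

The main step is the Koch–Tataru linear estimate in $\Omega$. We measure the effect of the boundary by the norms
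$$\|f\|_M=\|f\|_2+\|f\|_4+\sup_{x,\ r>0}r^{-1/2}\|f\|_{L^4(B_r(x))},$$
$$|f|_t=\|f\|_M+t^{1/8}\|f\|_\infty,\qquad \|z\|_{Z_T}=\sup_{0<t<T}t^{3/8}|z(t)|_t .$$
With $d=\operatorname{dist}(\cdot,\Gamma)$, we have
$$\|1_{\{d\le\delta\}}\|_M\lesssim\delta^{1/4}\quad(0<\delta\le1),\qquad \|z\|_{X_T}\lesssim\|z\|_{Z_T}.\tag{1}$$
The first bound follows from $|B_r\cap\{d\le\delta\}|\lesssim\delta\min(r^2,1)$. The second follows from $\int_{B_R}|z|^2\lesssim R^{5/2}\|z\|_M^2$. Thus $Z_T$ contains boundary layers of height $t^{-1/2}$ and width $t^{1/2}$, and it embeds in $X_T$.

**Theorem 2.** Let $0<T\le1$, let $u_0$ be admissible, and let $G=(F,E)\in Y_T$ be defined on $\mathbb R^3\times(0,T)$. With $\mathbb P$ the Leray projection on $\mathbb R^3$, put
$$U(t)=e^{t\Delta}u_0+\int_0^te^{(t-s)\Delta}(\mathbb P\operatorname{div}F,\operatorname{curl}E)(s)\,ds.\tag{2}$$
The linear problem in $\Omega$ with datum $u_0$ and force $G$ has exactly one solution $u$, and
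$$\|u\|_{X_T}+\|u-U|_\Omega\|_{Z_T}\le C(\Omega)\big(\|u_0\|_{BMO^{-1}}+\|G\|_{Y_T}\big).$$

**Sources of the methods.** Reverse Hölder inequalities for the Stokes resolvent were used by Shen [S], and related weighted estimates are due to Fröhlich [F]. Iteration in Morrey spaces follows Kato [K]. Cutting off vector potentials goes back to Leray and Hopf, and splitting off a finite-energy part to Calderón [C]. I recall that the stability of harmonic fields has been studied in bounded domains by Kozono, Shimizu and Yanagisawa; no result of that work is used here.

## 2. Standard facts

**(F1) The whole space** [KT]. Each $a\in BMO^{-1}$ can be written $a=\operatorname{div}f$ with $\|f\|_{BMO}\lesssim\|a\|_{BMO^{-1}}$. For $0<T\le\infty$, the function (2) satisfies
$$\|U\|_{X_T}\lesssim\|u_0\|_{BMO^{-1}}+\|G\|_{Y_T}.$$
This covers the magnetic component, because a curl is the divergence of an antisymmetric matrix. Clearly $\|Q(u,u')\|_{Y_T}\lesssim\|u\|_{X_T}\|u'\|_{X_T}$.

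**(F2) The Stokes operator** [FS, GS, BM]. Let $P$ be the Helmholtz projection and $A$ the Stokes operator in $\Omega$. For $1<q<\infty$, $A$ is sectorial of angle zero on $L^q_\sigma$, its resolvents are consistent in $q$, and $A_q^*=A_{q'}$. Moreover $D((1+A_q)^{1/2})=W^{1,q}_0\cap L^q_\sigma$, with equivalent norms. By duality, $(1+A)^{-1/2}P\operatorname{div}$ is bounded on $L^q$.

For $|\arg\lambda|\le3\pi/4$ and $|\lambda|\ge1$, put
$$\ell=|\lambda|^{-1/2},\qquad [u]_{q,S}=\ell^{-1}\|u\|_{L^q(S)}+\|\nabla u\|_{L^q(S)},\qquad [u]_q=[u]_{q,\Omega}.$$
The preceding facts give
$$u=(\lambda+A)^{-1}P(f+\operatorname{div}F)\quad\Longrightarrow\quad[u]_q\le C_q(\ell\|f\|_q+\|F\|_q).\tag{3}$$

**(F3) The magnetic operator** [ABDG, AKST]. Let $L$ be the self-adjoint operator on $L^2(\Omega)^3$ given by the form $\|\operatorname{curl}b\|_2^2+\|\operatorname{div}b\|_2^2$ on $\{b\in H^1:b\cdot\nu=0\}$. Then $L=-\Delta$ on
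$$D(L)=\{b\in H^2:b\cdot\nu=0,\ \operatorname{curl}b\times\nu=0\}.$$
It commutes with $P$, and $\ker L=\mathcal H$. In particular $\|h\|_{H^2}\lesssim\|h\|_2$ on $\mathcal H$.

Write $\mathcal A=A\oplus L$. We use Sobolev's inequality $\|w\|_6\lesssim\|\nabla w\|_2$ on $H^1(\Omega)$ and the elliptic estimates
$$\|\nabla b\|_2\lesssim\|\operatorname{curl}b\|_2+\|b\|_{L^2(B_{R_0+2})}\quad(b\in H^1\cap L^2_\sigma),\tag{4}$$
$$\|\nabla^2w\|_2\lesssim\|\mathcal Aw\|_2+\|\nabla w\|_2\quad(w\in D(\mathcal A)).\tag{5}$$
For $A$, see [G, Ch. V]. For $L$, they follow by a cutoff from the estimates in bounded domains and in $\mathbb R^3$.

**(F4) Bogovskiĭ operators** [G, Ch. III]. There are $\kappa\ge2$ and $r_0\in(0,1]$ with the following property. For $x\in\overline\Omega$ and $R\le r_0$ there is a domain $D$ with
$$\Omega\cap B_{2R}(x)\subset D\subset\Omega\cap B_{\kappa R}(x)$$
that is star-shaped with respect to a ball of radius $R/\kappa$. (Take a ball or a boundary cylinder.) On $D$ the divergence has a right inverse $\mathcal B$, mapping mean-zero $L^q$ functions into $W^{1,q}_0(D)$ for all $1<q<\infty$. It satisfies $\|\nabla\mathcal Bg\|_q\le C_q\|g\|_q$ uniformly in $x$ and $R$.

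Cutting off at infinity, with a Bogovskiĭ correction on large annuli for the velocity, shows that test pairs form a core for $\mathcal A$. Consequently, **solutions of (S2) in $L^\infty_t(L^2_\sigma\times L^2)$ are unique**: test the difference of two solutions against $e^{-(t-s)\mathcal A}\Phi$.

## 3. The semigroups in the Morrey norm

In Sections 3 and 4, constants depend only on $\Omega$.

**Lemma 3.** Let $u$ be as in (3), with $f,F\in L^4$ vanishing on $B_{\kappa R}(x)$, where $x\in\overline\Omega$ and $\ell\le R\le r_0$. Then
$$[u]_{24,B_R(x)}\lesssim R^{-1}[u]_{8/3,B_{\kappa R}(x)}\lesssim R^{-5/8}[u]_4 .$$

*Proof.* The second inequality is Hölder's. For the first, put $q=24$, $s=8/3$ and $I=R^{-1}[u]_{s,B_{\kappa R}(x)}$. Note that
$$\frac1q=\frac1s-\frac13,\qquad \frac1{s'}=\frac1{q'}-\frac13.$$
Let $\beta(u,\phi)=\lambda(u,\phi)+(\nabla u,\nabla\phi)$, without complex conjugation. Choose $\eta\in C_c^\infty(B_{2R}(x))$ with $\eta=1$ on $B_R(x)$ and $|\nabla\eta|\lesssim R^{-1}$.

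For $g,g'\in C_c^\infty(\Omega)$, let $\phi=(\lambda+A)^{-1}P(g-\operatorname{div}g')$. This field is solenoidal and lies in $W^{1,p}_0$ for all $1<p<\infty$. Both $\nabla\eta\cdot u$ and $\nabla\eta\cdot\phi$ have mean zero on $D$, so we may put
$$u^\sharp=\mathcal B(\nabla\eta\cdot u),\qquad\phi^\sharp=\mathcal B(\nabla\eta\cdot\phi).$$
By (F4), Sobolev's inequality and $\ell\le R$,
$$[u^\sharp]_q+\|u\otimes\nabla\eta\|_q\lesssim R^{-1}\big(\ell^{-1}\|u\|_{L^s(D)}+\|u\|_{L^q(D)}\big)\lesssim I,$$
$$[\phi^\sharp]_{s'}+\|\phi\otimes\nabla\eta\|_{s'}\lesssim R^{-1}\big(\ell^{-1}\|\phi\|_{q'}+\|\phi\|_{s'}\big)\lesssim R^{-1}[\phi]_{q'} .$$

The field $\eta\phi-\phi^\sharp\in W_0^{1,4/3}(D)$ is solenoidal, and $f,F$ vanish on $D$. Hence $\beta(u,\eta\phi-\phi^\sharp)=0$. For the solenoidal field $\tilde u=\eta u-u^\sharp$ we therefore get
$$
\begin{aligned}
(g,\tilde u)+(g',\nabla\tilde u)&=\beta(\tilde u,\phi)-\beta(u,\eta\phi-\phi^\sharp)\\
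&=(u\otimes\nabla\eta,\nabla\phi)-(\nabla u,\phi\otimes\nabla\eta)-\beta(u^\sharp,\phi)+\beta(u,\phi^\sharp).
\end{aligned}
$$
Each term is bounded by $CI[\phi]_{q'}$, and $[\phi]_{q'}\lesssim\ell\|g\|_{q'}+\|g'\|_{q'}$ by (3). By duality, $[\tilde u]_q\lesssim I$. Since $u=\tilde u+u^\sharp$ on $B_R(x)$, the lemma follows. ∎

**Proposition 4.** For $0<t\le1$,
$$|e^{-tA}Pf|_t+t|Ae^{-tA}Pf|_t+|e^{-tL}f|_t\lesssim\|f\|_M,\qquad |e^{-t\mathcal A}\mathbf DG|_t\lesssim t^{-1/2}\|G\|_M .$$

*Proof. Stokes part.* Let $u$ be as in (3), and put $N=\ell\|f\|_M+\|F\|_M$. We claim that
$$[u]_{4,B_r(x)}\lesssim r^{1/2}N\qquad(r\ge\ell,\ x\in\overline\Omega).\tag{6}$$
For $r\ge r_0$ this follows from (3).

For $r<r_0$, let $R_k=2^{k-1}r$, and let $m$ be the largest index with $R_m\le r_0$. Split $(f,F)$ into pieces indexed by $k=0,\dots,m$, using balls centred at $x$:

- piece $0$ is supported in $B_{\kappa R_1}$;
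- piece $k$, for $1\le k<m$, is supported in $B_{\kappa R_{k+1}}\setminus B_{\kappa R_k}$;
- piece $m$ is supported outside $B_{\kappa R_m}$.

By (3), the corresponding solutions satisfy $[u_k]_4\lesssim R_k^{1/2}N$. For $k=m$ this uses $R_m>r_0/2$. For $k\ge1$, Hölder's inequality and Lemma 3 give
$$[u_k]_{4,B_r}\lesssim r^{5/8}[u_k]_{24,B_{R_k}}\lesssim(r/R_k)^{5/8}R_k^{1/2}N\lesssim2^{-k/8}r^{1/2}N.$$
Summing over $k$ proves (6).

Morrey's inequality on balls of radius $\ell$ now gives
$$\|u\|_\infty\lesssim\ell^{1/4}\sup_x[u]_{4,B_\ell(x)}\lesssim\ell^{3/4}N.$$
Hence $\|u\|_{L^4(B_r)}\lesssim r^{1/2}\ell N$ holds for $r<\ell$ as well. Together with (3) for $q=2,4$, this yields
$$\|u\|_M+\ell^{1/4}\|u\|_\infty\lesssim\ell^2\|f\|_M+\ell\|F\|_M .$$
Insert this in the Dunford integrals for $e^{-tA}$ and $Ae^{-tA}$, taken over the boundary of $\{|\arg\lambda|\le3\pi/4,\ |\lambda|\ge1/t\}$. The Stokes estimates follow.

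*Magnetic part.* Now let $\ell=\sqrt t$. The magnetic component of $e^{-t\mathcal A}\mathbf DG$ is $(\operatorname{curl}e^{-tL})^*E$. Let $K$ be either $e^{-tL}$ or $\ell(\operatorname{curl}e^{-tL})^*$. By (F3) and the spectral theorem,
$$\sum_{j\le2}\ell^j\|\nabla^jKf\|_2\lesssim\|f\|_2.\tag{7}$$

We use the Davies–Gaffney argument. For $b(s)=e^{-sL}f$ and a bounded Lipschitz function $\rho$, the energy identity gives
$$\tfrac d{ds}\|e^\rho b\|_2^2\le2\|\nabla\rho\|_\infty^2\|e^\rho b\|_2^2.$$
So if $f$ is supported in $B_{2\ell}(y)$, then
$$\|e^{-tL}f\|_{L^2(B_{3\ell}(x))}\lesssim e^{-|x-y|/\ell}\|f\|_2.$$
Apply $\|\nabla g\|_2\lesssim\|g\|_2^{1/2}\|g\|_{H^2(\Omega)}^{1/2}$ to a cutoff of $e^{-tL}f$ at scale $\ell$, and use (7). This gives
$$\ell\|\nabla e^{-tL}f\|_{L^2(\Omega\cap B_{2\ell}(x))}\lesssim e^{-|x-y|/(2\ell)}\|f\|_2.$$
By duality, both choices of $K$ satisfy $\|Kf\|_{L^2(B_{2\ell}(x))}\lesssim e^{-|x-y|/(2\ell)}\|f\|_2$ for such $f$. Agmon's inequality $\|g\|_\infty\lesssim\|g\|_2^{1/4}\|g\|_{H^2(\Omega)}^{3/4}$, applied to a cutoff of $Kf$, then gives
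$$|Kf(x)|\lesssim\ell^{-3/2}e^{-|x-y|/(8\ell)}\|f\|_2.$$

Decompose a general $f$ over cubes of side $\ell$ and use Hölder's inequality. We obtain
$$|Kf(x)|^4\lesssim\ell^{-3}\int e^{-|x-y|/(8\ell)}|f(y)|^4\,dy.$$
With (7) this implies $\|Kf\|_M\lesssim\|f\|_M$. It also implies $\|Kf\|_\infty^4\lesssim\ell^{-1}\|f\|_M^4$. ∎

Define $\mathcal IG(t)=\int_0^te^{-(t-s)\mathcal A}\mathbf DG(s)\,ds$. For $T\le1$, Proposition 4 gives
$$\|\mathcal IG\|_{Z_T}\lesssim\sup_{0<s<T}s^{7/8}\|G(s)\|_M.\tag{8}$$
If the right side is finite, then $G\in L^1(0,T;L^2)$, and $\mathcal IG$ solves the linear problem with datum $0$ and force $G$. Its magnetic component is solenoidal because $\operatorname{curl}e^{-tL}(1-P)=0$.

## 4. Proof of Theorem 2

Put $N=\|u_0\|_{BMO^{-1}}+\|G\|_{Y_T}$ and $U=(U_v,U_b)$. By (F1) and (1), it suffices to prove uniqueness and to construct a solution with $\|u-U|_\Omega\|_{Z_T}\lesssim N$.

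### 4.1. Uniqueness

Let $(v,b)$ have zero datum and zero force. Replacing it by its time integral, we may assume that it is bounded on $(0,T')$ for each $T'<T$. Extend it by zero to $t\le0$.

In $\{|x|>R_0\}$, both $b$ and $\operatorname{curl}v$ solve the heat equation. By interior estimates, they and their derivatives are bounded for $|x|\ge R_0+1$. After cutting off near the obstacle, they solve heat equations in $\mathbb R^3$ with zero data and bounded, compactly supported sources. Hence they decay rapidly as $|x|\to\infty$, uniformly for $t<T'$.

The zero extension of $v(t)$ is therefore bounded and solenoidal, and its curl is a compactly supported distribution plus a rapidly decaying function. The Biot–Savart law and Liouville's theorem give $v=c(t)+O(|x|^{-2})$, uniformly in $t$. By (S1), $c(t)=0$. Thus $(v,b)\in L^\infty(0,T';L^2)$, and it vanishes by the last statement of Section 2.

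### 4.2. Preparations

Fix $s_0\le1$ so small that the normal coordinates $y+s\nu(y)$, $y\in\Gamma$, are valid for $|s|<3s_0$. Put $\chi_\delta=\chi(d/\delta)$, where $\chi$ is smooth, equals $1$ near $0$, and vanishes on $[s_0,\infty)$. For $\delta\le1$ and $k\le2$ we have $|\nabla^k\chi_\delta|\lesssim\delta^{-k}1_{\{d\le\delta\}}$.

Let $\Sigma=(\Sigma_F,\Sigma_E)=\int_0^te^{(t-s)\Delta}G(s)\,ds$. Use the Carleson part of the $Y_T$ norm for $s<t/2$, and the supremum part for $s>t/2$. This gives
$$\|\Sigma(t)\|_\infty+t^{1/2}\|\nabla\Sigma(t)\|_\infty\lesssim N.\tag{9}$$
As $t\to0$, we have $\int_0^t\!\int e^{-|y|}|G|\to0$, so $\Sigma(t)\to0$ in $L^1_{\rm loc}$. By (9), the convergence also holds in $L^2_{\rm loc}$.

### 4.3. The velocity

The idea is to cut off each frequency of $U_v$ in a layer whose width is its wavelength.

Let $U_v=\sum_{j\ge0}U_j$, with $U_j=\Delta_jU_v$, be the inhomogeneous Littlewood–Paley decomposition. For $j\ge1$, the operator $\Delta_je^{\tau\Delta}$ has norm at most $Ce^{-c4^j\tau}$ on $L^\infty$. Hence (9) and the identity
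$$\Sigma(t)=e^{t\Delta/2}\Sigma(t/2)+\int_{t/2}^te^{(t-s)\Delta}G(s)\,ds$$
give $\|\Delta_j\Sigma(t)\|_\infty\lesssim N(1+4^jt)^{-1}$.

Now $U_v=e^{t\Delta}a+\mathbb P\operatorname{div}\Sigma_F$. The kernel of $\Delta_j\mathbb P\operatorname{div}$ has $L^1$ norm $O(2^j)$, also for $j=0$. Using the equation for $U_j$ to bound its time derivative, we obtain for all $j\ge0$
$$\|U_j(t)\|_\infty\lesssim\frac{N2^j}{1+4^jt},\qquad\|\partial_tU_j(t)\|_\infty\lesssim\frac{N2^j}{t}.$$

Poincaré's operator
$$\mathcal Pf(x)=\int_0^1\tau f(\tau x)\times x\,d\tau$$
satisfies $\operatorname{curl}\mathcal Pf=f$ for smooth solenoidal $f$ on $\mathbb R^3$. Put $\Psi_0=\mathcal PU_0$ and $\Psi_j=\operatorname{curl}(-\Delta)^{-1}U_j$ for $j\ge1$. Define
$$W_j=\operatorname{curl}(\chi_{2^{-j}}\Psi_j),\qquad W=\sum_{j\ge0}W_j .$$
Then $W_j=U_j$ near $\Gamma$, and $W_j$ is supported in $\{d\le2^{-j}\}$. By Bernstein's inequality,
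$$|W_j|+2^{-j}|\nabla W_j|\lesssim\frac{N2^j}{1+4^jt},\qquad|\partial_tW_j|\lesssim\frac{N2^j}{t}.$$
By (1), passing to the $M$ norm gains a factor $2^{-j/4}$. Summing over $j$ gives
$$|W(t)|_t\lesssim Nt^{-3/8},\qquad\|\nabla W(t)\|_M\lesssim N\sum_j\frac{2^{7j/4}}{1+4^jt}\lesssim Nt^{-7/8}.\tag{10}$$
Similarly, for $t/2\le s\le t$,
$$\|W(t)-W(s)\|_M\lesssim\frac Nt\sum_j2^{3j/4}\min(4^{-j},t-s)\lesssim\frac Nt(t-s)^{5/8}.\tag{11}$$

Let $\phi$ be the first component of a test pair. Since $U_j-W_j$ vanishes near $\Gamma$, integration by parts gives
$$\tfrac d{dt}(U_j,\phi)=(U_j-W_j,\Delta\phi)-(\nabla W_j+\Delta_jF,\nabla\phi).$$
Away from $t=0$, the series $\sum U_j$ and $\sum W_j$ converge uniformly, $\sum\nabla W_j$ converges in $L^2$, and $\sum\Delta_jF$ converges weak-$*$ in $L^\infty$. Therefore
$$\tfrac d{dt}(U_v,\phi)=(U_v-W,\Delta\phi)-(\nabla W+F,\nabla\phi).\tag{12}$$
The same convergence shows that $1_\Omega(U_v-W)$ is solenoidal in $\mathbb R^3$. By (F1) and §4.2, $(U_v(t),\phi)\to\langle a,\phi\rangle$ as $t\to0$.

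Define
$$w(t)=PW(t)-\int_0^te^{-(t-s)A}\big(APW(s)+P\operatorname{div}\nabla W(s)\big)\,ds,$$
where, by (10), the integral converges in the dual of $D(A)$. Then
$$\tfrac d{dt}(w-PW,\phi)=-(w,A\phi)+(\nabla W,\nabla\phi),\qquad\lim_{t\to0}(w-PW,\phi)=0.\tag{13}$$
To see that $w(t)\in L^2_\sigma$, and to estimate it, rewrite it as
$$
\begin{aligned}
w(t)={}&e^{-tA/2}PW(t)+\int_{t/2}^tAe^{-(t-s)A}P\big(W(t)-W(s)\big)\,ds\\
&-\int_0^{t/2}Ae^{-(t-s)A}PW(s)\,ds-\int_0^te^{-(t-s)A}P\operatorname{div}\nabla W(s)\,ds.
\end{aligned}
$$
By Proposition 4, (10) and (11), the three integrands have $M$ norms at most $CN$ times
$$t^{-1}(t-s)^{-3/8},\qquad t^{-1}s^{-3/8},\qquad(t-s)^{-1/2}s^{-7/8},$$
respectively. Their $L^\infty$ norms obey the same bounds with an extra factor $(t-s)^{-1/8}$. Hence $\|w\|_{Z_T}\lesssim N$.

Put $v=U_v-W+w$ in $\Omega$. Then $\|v-U_v|_\Omega\|_{Z_T}\lesssim N$, and adding (12) and (13) gives the velocity part of (S2). The limit in (S1) holds because $v(t)-U_v(t)\in L^2(\mathbb R^3)$ and $\|e^{\tau\Delta}U_v(t)\|_\infty\lesssim N\tau^{-1/2}$.

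### 4.4. The magnetic field

Here we need a vector potential whose averages stay bounded at $\Gamma$. Write $m_{y,r}(f)$ for the mean of $f$ over $B_r(y)$.

**Lemma 5.** We can write $b_0=\operatorname{curl}\psi+g$ in $\mathbb R^3$, where $g$ is solenoidal and compactly supported in $\Omega$, $\|g\|_M\lesssim N$, the field $\psi\in L^2_{\rm loc}$ vanishes in $\mathcal O$, and
$$m_{y,r}(|\psi|)\lesssim N\log(2+r)\qquad(y\in\Gamma,\ r>0).\tag{14}$$

*Proof.* By (F1) and the boundedness of Riesz transforms on $BMO$, the field $\psi_0=\operatorname{curl}(-\Delta)^{-1}b_0$ satisfies $\|\psi_0\|_{BMO}\lesssim N$ and $\operatorname{curl}\psi_0=b_0$. Normalize it to have mean zero on $B_{R_0}$. Then $m_{y,r}(|\psi_0|)\lesssim N(1+|\log r|)$ for $y\in\Gamma$.

We use a second-order reflection. For $k=1,2$ and $0\le s<s_0$, put $\sigma_k(y+s\nu)=y-ks\nu$. These maps are $C^{1,1}$ and bi-Lipschitz. On $\Gamma$ we have $D\sigma_k=I-(1+k)\nu\otimes\nu$. Hence
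$$3D\sigma_1-2D\sigma_2=I+O(d).\tag{15}$$
Set $\tilde\psi=\psi_0$ in $\mathcal O$, and in the collar $0<s<s_0$ set
$$\tilde\psi=3(D\sigma_1)^T\psi_0\circ\sigma_1-2(D\sigma_2)^T\psi_0\circ\sigma_2.$$

The field $\tilde\psi$ is curl-free, also across $\Gamma$. Indeed, $b_0=0$ in $\mathcal O$, so near a boundary point $\psi_0=\nabla\theta$ on the inner side, with $\theta\in H^1$. On the outer side $\tilde\psi=\nabla(3\theta\circ\sigma_1-2\theta\circ\sigma_2)$, and the two potentials have the same trace.

Let $\eta$ be a smooth cutoff that equals $1$ near $\overline{\mathcal O}$ and is compactly supported where $\tilde\psi$ is defined. Put
$$\psi=\psi_0-\eta\tilde\psi,\qquad g=\operatorname{curl}(\eta\tilde\psi)=\nabla\eta\times\tilde\psi.$$
The John–Nirenberg inequality gives $\|g\|_{12}\lesssim N$, and so $\|g\|_M\lesssim N$.

It remains to prove (14) for small $r$. Let $c=m_{y,Cr}(\psi_0)$, where $C$ is so large that $B_{Cr}(y)$ contains $B_r(y)\cap\Omega$ and both its reflections. Write $\psi_0=(\psi_0-c)+c$ in the definition of $\psi$. The first part contributes $O(N)$ to $m_{y,r}(|\psi|)$. By (15), the second contributes $O(r|c|)=O(N)$. ∎

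Put $\Psi=e^{t\Delta}\psi+\Sigma_E$, so that $U_b=\operatorname{curl}\Psi+e^{t\Delta}g$. By (9) and (14),
$$|\Psi|+t^{1/2}|\nabla\Psi|\lesssim N\quad\text{on }\{d\le\sqrt t\}.\tag{16}$$
Write $\tilde\chi=\chi_{\sqrt t}$ and $\Theta=(1-\tilde\chi)\Psi$. Then $(\partial_t-\Delta)\Theta=E-E'$, where
$$E'=\tilde\chi E+(\partial_t\tilde\chi-\Delta\tilde\chi)\Psi-2(\nabla\tilde\chi\cdot\nabla)\Psi .$$
By (16), $|E'|\lesssim Nt^{-1}1_{\{d\le\sqrt t\}}$. By (1), $\|E'(t)\|_M\lesssim Nt^{-7/8}$.

Let $b'$ be the magnetic component of $\mathcal I(0,E')$, and define
$$b=\operatorname{curl}\Theta+e^{-tL}g+b'\quad\text{in }\Omega.$$
Since $\Theta$ vanishes near $\Gamma$, the zero extension of $b$ is solenoidal. For the same reason, if $\varphi$ is the second component of a test pair, then
$$\tfrac d{dt}(\operatorname{curl}\Theta,\varphi)=(\operatorname{curl}\Theta,\Delta\varphi)+(E-E',\operatorname{curl}\varphi).$$
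So $b$ satisfies the equation in (S2). As $t\to0$, we have $\Theta\to\psi$ in $L^2_{\rm loc}$ by §4.2 and (16). Since $\psi$ and $g$ vanish in $\mathcal O$,
$$(b(t),\varphi)\to(\psi,\operatorname{curl}\varphi)+(g,\varphi)=\langle b_0,\varphi\rangle.$$

Finally,
$$b-U_b=-\operatorname{curl}(\tilde\chi\Psi)-e^{t\Delta}g+e^{-tL}g+b'.$$
Each term is $O(N)$ in $Z_T$. For the first, use (16) and (1). For the others, use the Gaussian kernel, Proposition 4 and (8), respectively. This proves Theorem 2. ∎

## 5. Proof of Theorem 1: uniqueness and short times

### 5.1. Uniqueness

Let $u^1,u^2$ be two solutions as in assertion 4. Their difference $z$ solves the linear problem with datum $0$ and force $Q(z,u^1+u^2)$. By Theorem 2,
$$\|z\|_{X_T}\le C(\Omega)\|u^1+u^2\|_{X_T}\|z\|_{X_T}.$$
If $\varepsilon_1$ is small, it follows that $z=0$ for small times.

Suppose that $z=0$ up to a time $t_0>0$. Both solutions are bounded near $t_0$, so $\|u^i(t_0+\cdot)\|_{X_\tau}=O(\sqrt\tau)$. The same inequality then gives $z=0$ slightly beyond $t_0$. Hence $z\equiv0$.

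### 5.2. Existence for short times

From now on, constants may also depend on $\Lambda$.

By (F1) and the contraction principle, there is a solution $U$ of (2) with $G=Q(U,U)$ and $\|U\|_{X_\infty}\lesssim\varepsilon$. Apply on $(t/2,t)$ the smoothing estimates for bounded mild solutions [KNSS, §4]. Their proof uses only that the nonlinearity is quadratic and in divergence form. They give
$$\|\partial_t^m\nabla^kU(t)\|_\infty\le C_{k,m}\,\varepsilon\,t^{-1/2-m-k/2}.\tag{17}$$
By the equation, the pressure $\pi$ of $U$ satisfies $\|\partial_t^m\nabla\pi\|_\infty\lesssim\varepsilon t^{-3/2-m}$. We normalize $\pi(0,t)=0$.

Let $U+z_1$ be the solution given by Theorem 2 for the datum $u_0$ and the force $Q(U,U)$. Then $\|z_1\|_{Z_1}\lesssim\varepsilon$. Since $\hat H$ is a stationary solution, $u=\hat H+U+z$ solves (MHD) on $(0,T)$ if $z\in Z_T$ satisfies
$$z=z_1+2\,\mathcal IQ(\hat H,U)+\mathcal IQ(z,\,z+2U+2\hat H).\tag{18}$$
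By (F3), $\|H\|_M+\|H\|_\infty\le C(\Omega)\Lambda$. By (8),
$$\|\mathcal IQ(\hat H,U)\|_{Z_T}\lesssim\varepsilon,\qquad\|\mathcal IQ(z,y)\|_{Z_T}\le C(\Omega)\|z\|_{Z_T}\sup_{t<T}t^{1/2}\|y(t)\|_\infty .$$
Fix $T=T(\Omega,\Lambda)\le1$ with $\Lambda\sqrt T$ sufficiently small. For small $\varepsilon$, the contraction principle gives a solution of (18) with $\|z\|_{Z_T}\lesssim\varepsilon$.

### 5.3. Regularity

Choose $\zeta\in C_c^\infty(B_{R_0+2})$ with $\zeta=1$ on $B_{R_0+1}$. Acting on both components of $U$, put
$$V=U-\operatorname{curl}(\zeta\,\mathcal PU).$$
Then $V$ is smooth and solenoidal, vanishes on $B_{R_0+1}$, and equals $U$ outside $B_{R_0+2}$.

Let $r=(r_v,r_b)$ be the residual (left side minus right side) obtained by inserting $V$ and the pressure $(1-\zeta)\pi$ in (MHD). It is supported in $\{R_0+1\le|x|\le R_0+2\}$, and $\operatorname{div}r_b=0$. Fix $t_*\in(0,T/4]$. For $t\ge t_*$ and $m=0,1$, (17) gives, with constants depending on $t_*$,
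$$\|\partial_t^mV\|_{W^{1,\infty}}+\|\partial_t^mr\|_\infty\lesssim\varepsilon t^{-1/2-m},\qquad|\nabla V|\lesssim\varepsilon\big(t^{-1}+t^{-1/2}1_{B_{R_0+2}}\big).\tag{19}$$

On $(t_*,T)$, the function $w=u-\hat H-V$ takes values in $L^2_\sigma\times L^2_\sigma$ and is $O(\varepsilon)$ in $L^2\cap L^\infty$. Against test pairs it satisfies
$$w'+\mathcal Aw=\mathbf D\big[Q(w,w+2V+2\hat H)+2Q(\hat H,V)\big]-Pr.\tag{20}$$
The bracket is $O(\varepsilon)$ in $L^\infty_tL^2$. By the $L^2$ uniqueness of Section 2, $w$ is the energy solution of the linear equation with this right side. So $w$ is $O(\varepsilon)$ in $L^2(t_*,T;H^1)$, and its velocity component vanishes on $\Gamma$.

It follows that the bracket is $O(\varepsilon)$ in $L^2_tH^1$ and that its second component vanishes on $\Gamma$. For such a pair $G=(F,E)$,
$$\mathbf DG=(P\operatorname{div}F,\operatorname{curl}E)\in\mathbb H:=L^2_\sigma\times(L^2_\sigma\ominus\mathcal H).\tag{21}$$
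Maximal $L^2$ regularity now shows that $w$ is $O(\varepsilon)$ in $L^2(2t_*,T;D(\mathcal A))\cap H^1(2t_*,T;L^2)$. Since $t_*$ is arbitrary, $u$ is strong on $(0,T)$.

Now take $t_*=T/4$, and choose $t_1\in(T/2,T)$ with $w(t_1)\in D(\mathcal A)$ and $\|w(t_1)\|_{H^2}\lesssim\varepsilon$. Let $h$ be the orthogonal projection onto $\mathcal H$ of the magnetic component of $w(t_1)$. Put
$$H_*=H+h,\qquad w_1=w(t_1)-\hat h.$$
Then $w_1\in\mathbb H\cap D(\mathcal A)$ and $\|h\|_{H^2}+\|w_1\|_{H^2}\lesssim\varepsilon$. It remains to solve (20) for $t\ge t_1$, with $H_*$ in place of $H$ and with initial value $w_1$.

## 6. Proof of Theorem 1: large times

### 6.1. The linearization at a large harmonic field

**Lemma 6.** If $b\in H^1\cap L^2_\sigma$ and $b\perp\mathcal H$, then $\|\nabla b\|_2\lesssim\|\operatorname{curl}b\|_2$.

*Proof.* Otherwise there are such fields $b_n$ with $\|\nabla b_n\|_2=1$ and $\|\operatorname{curl}b_n\|_2\to0$. A subsequence converges to some $b$, weakly in $L^6$ and strongly in $L^2_{\rm loc}(\overline\Omega)$. By (4), $b\neq0$. The limit is curl-free, solenoidal and tangent to $\Gamma$.

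On the simply connected set $\{|x|>R_0\}$ we have $b=\nabla\theta$ with $\theta$ harmonic. Since $b\in L^6$, we have $\theta=c+c'|x|^{-1}+O(|x|^{-2})$. The flux of $b$ through large spheres is zero, so $c'=0$ and $b=O(|x|^{-3})$. Thus $b\in\mathcal H\cap L^{6/5}$. But then $0=(b_n,b)\to\|b\|_2^2$, a contradiction. ∎

Let $\mathbb V=\mathbb H\cap(H^1_0\times H^1)$. For $w=(v,b)\in\mathbb V$, put $Jw=-2\mathbf DQ(\hat H_*,w)$. Since $\operatorname{curl}H_*=0$, we have for $\Phi=(\phi,\varphi)\in\mathbb V$
$$(Jw,\Phi)=-(\operatorname{curl}b\times H_*,\phi)-(v\times H_*,\operatorname{curl}\varphi).$$
This form is skew-symmetric. Since $H_*\in L^3\cap L^\infty$ and $\nabla H_*\in L^3$,
$$|(Jw,\Phi)|\lesssim\|\nabla w\|_2\|\nabla\Phi\|_2,\qquad\|Jw\|_2\lesssim\|\nabla w\|_2.\tag{22}$$

Let $\mathcal L=\mathcal A+J$ on $\mathbb H$, with domain $D(\mathcal A)\cap\mathbb H$. By Lemma 6, skew-symmetry and (22), its sesquilinear form $\mathfrak a$ satisfies
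$$\operatorname{Re}\mathfrak a(w,w)\gtrsim\|\nabla w\|_2^2,\qquad|\mathfrak a(w,w)|\lesssim\|\nabla w\|_2^2.$$
So the form is sectorial with vertex $0$, whatever the size of $H_*$. Hence $S(t)=e^{-t\mathcal L}$ is a contraction semigroup with $\|\mathcal LS(t)\|\lesssim t^{-1}$ and $\|\nabla S(t)\|\lesssim t^{-1/2}$ for all $t>0$. The same holds for the adjoint semigroup.

Put
$$\|w\|_*=\|\nabla w\|_2+\|w\|_\infty,\qquad\|f\|_{-1}=\sup\{|(f,\Phi)|:\Phi\in\mathbb V,\ \|\nabla\Phi\|_2\le1\}.$$
From $\|w\|_\infty^2\lesssim\|w\|_6\|w\|_{W^{1,6}}$, (5) and (22), we get
$$\|w\|_*\lesssim\|\nabla w\|_2+\|\nabla w\|_2^{1/2}\|\mathcal Lw\|_2^{1/2}.\tag{23}$$
Therefore, for $f\in\mathbb H$ and all $t>0$,
$$\|S(t)f\|_2\lesssim t^{-1/2}\|f\|_{-1},\qquad\|S(t)f\|_*\lesssim(t^{-1/2}+t^{-3/4})\|f\|_2.\tag{24}$$
The first estimate follows by duality from the gradient bound for the adjoint semigroup.

We also need a bound for $S_1(t)=\int_0^tS(s)\,ds$ that is uniform in $t$:
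$$\|S_1(t)f\|_*\lesssim\|f\|_2+\|f\|_{-1}.\tag{25}$$
To prove it, let $y=S_1(t)f$. Then $\mathcal Ly=f-S(t)f$, so $\|\mathcal Ly\|_2\le2\|f\|_2$. By (24), $\|y\|_2\lesssim t^{1/2}\|f\|_{-1}$. Hence
$$\|\nabla y\|_2^2\lesssim|(f,y)|+\|S(t)f\|_2\|y\|_2\lesssim\|f\|_{-1}\|\nabla y\|_2+\|f\|_{-1}^2 .$$
So $\|\nabla y\|_2\lesssim\|f\|_{-1}$, and (23) gives (25).

### 6.2. The global fixed point

Shift time so that $t_1$ becomes $0$, and write $\langle t\rangle=1+t$. We must solve
$$w(t)=S(t)w_1+\int_0^tS(t-s)\big[f+\mathbf DQ(w,w+2V)\big](s)\,ds,\tag{26}$$
where $f=2\mathbf DQ(\hat H_*,V)-Pr$. We work in the space $\mathcal W$ of $\mathbb V$-valued functions with norm
$$\|w\|_{\mathcal W}=\sup_{t\ge0}\big(\|w(t)\|_2+\langle t\rangle^{1/2}\|w(t)\|_*\big).$$

All terms in the bracket of (26) lie in $\mathbb H$. For the terms containing $\mathbf D$, this is (21). The field $r_b$ is solenoidal and compactly supported in $\{|x|>R_0\}$, where every element of $\mathcal H$ is a gradient. So $r_b\perp\mathcal H$.

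By (23) and (24), $\|S(\cdot)w_1\|_{\mathcal W}\lesssim\varepsilon$. By (19),
$$\|\partial_t^mf(t)\|_2+\|\partial_t^mf(t)\|_{-1}\lesssim\varepsilon\langle t\rangle^{-1/2-m}\qquad(m=0,1).\tag{27}$$
Next let $n=\mathbf DQ(w,\tilde w)$, where $w\in\mathcal W$. If $\tilde w\in\mathcal W$, put $\mu=\|w\|_{\mathcal W}\|\tilde w\|_{\mathcal W}$. If $\tilde w=V$, put $\mu=\varepsilon\|w\|_{\mathcal W}$. In both cases,
$$\|n(t)\|_{-1}\lesssim\mu\langle t\rangle^{-1/2},\qquad\|n(t)\|_2\lesssim\mu\langle t\rangle^{-1}.\tag{28}$$
For the product $|w||\nabla V|$, this uses (19) and $\|w\|_{L^2(B_{R_0+2})}\lesssim\|\nabla w\|_2$.

Let $y_f$ and $y_n$ be the Duhamel integrals of $f$ and $n$. We claim that
$$\|y_f\|_{\mathcal W}\lesssim\varepsilon,\qquad\|y_n\|_{\mathcal W}\lesssim\mu.\tag{29}$$
The $L^2$ bounds follow from the first estimate in (24), since $\int_0^t(t-s)^{-1/2}\langle s\rangle^{-1/2}ds$ is bounded.

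For the norm $\|\cdot\|_*$, put $t'=0$ if $t\le2$ and $t'=t/2$ otherwise. For $y=y_f$ or $y=y_n$, the integral over $(0,t')$ equals $S(t-t')y(t')$. By (24), its norm is at most $C\langle t\rangle^{-1/2}\|y(t')\|_2$.

By (24) and (28), the rest of $y_n$ has norm at most
$$C\mu\langle t\rangle^{-1}\int_{t'}^t\big((t-s)^{-1/2}+(t-s)^{-3/4}\big)\,ds\lesssim\mu\langle t\rangle^{-1/2}.$$
For the rest of $y_f$, integrate by parts:
$$\int_{t'}^tS(t-s)f(s)\,ds=S_1(t-t')f(t')+\int_{t'}^tS_1(t-s)\,\partial_sf(s)\,ds.$$
By (25) and (27), this has norm $O(\varepsilon\langle t\rangle^{-1/2})$. This proves (29).

For small $\varepsilon$, the right side of (26) is therefore a contraction on a ball of radius $C\varepsilon$ in $\mathcal W$. By (27), (28) and maximal $L^2$ regularity, its fixed point $w$ lies in $L^2_{\rm loc}([0,\infty);D(\mathcal A))\cap H^1_{\rm loc}([0,\infty);L^2)$.

### 6.3. Conclusion

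Return to the original time variable, and continue $u$ by $u=\hat H_*+V+w$ for $t\ge t_1$. The two pieces agree at $t_1$. So $u=(v,B)$ is a global solution, and it is strong for $t>0$. This is assertion 2.

For $t\le t_1$, we have $u-\hat H_*-U=z-\hat h$, which is $O(\varepsilon)$ in $Z_{t_1}$. For $t\ge t_1$, we have $u-\hat H_*-U=w+(V-U)$, which is $O(\varepsilon)$ in $L^2$ and $O(\varepsilon t^{-1/2})$ in $L^6\cap L^\infty$. Interpolation gives assertion 3.

These bounds also give the supremum part of assertion 1. For the Carleson part, $U$ is controlled by $\|U\|_{X_\infty}\lesssim\varepsilon$. The difference $u-\hat H_*-U$ is controlled for $t\le t_1$ by (1), after covering large balls by balls of radius comparable to $\sqrt{t_1}$. Times $t\ge t_1$ occur only if $R^2>t_1$, and they contribute at most $CR^{-3}R^2\varepsilon^2\lesssim\varepsilon^2$ to the Carleson integral. This proves assertion 1.

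Finally, $H_*$ is bounded, so $\lim_{\tau\to0}\|u\|_{X_\tau}\le C\varepsilon$. This is at most $\varepsilon_1$ when $\varepsilon_0$ is small, and assertion 4 follows from §5.1. Theorem 1 is proved. ∎

If $H=0$ and $b_0=0$, every magnetic component in the construction vanishes. Theorem 1 is then the Koch–Tataru theorem for the no-slip Navier–Stokes equations in $\Omega$.

## References

- [ABDG] C. Amrouche, C. Bernardi, M. Dauge, V. Girault, *Vector potentials in three-dimensional non-smooth domains*, Math. Methods Appl. Sci. 21 (1998).
- [AKST] T. Akiyama, H. Kasai, Y. Shibata, M. Tsutsumi, *On a resolvent estimate of a system of Laplace operators with perfect wall condition*, Funkcial. Ekvac. 47 (2004).
- [BM] W. Borchers, T. Miyakawa, *Algebraic $L^2$ decay for Navier–Stokes flows in exterior domains*, Acta Math. 165 (1990).
- [BP] J. Bourgain, N. Pavlović, *Ill-posedness of the Navier–Stokes equations in a critical space in 3D*, J. Funct. Anal. 255 (2008).
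- [C] C. P. Calderón, *Existence of weak solutions for the Navier–Stokes equations with initial data in $L^p$*, Trans. Amer. Math. Soc. 318 (1990).
- [CJ] T. Chang, B. J. Jin, *Global well-posedness and time-decay estimates of the Navier–Stokes equations in exterior domains for critical data*, arXiv:2408.01973.
- [F] A. Fröhlich, *The Stokes operator in weighted $L^q$-spaces II*, Math. Ann. 339 (2007).
- [FS] R. Farwig, H. Sohr, *Generalized resolvent estimates for the Stokes system in bounded and unbounded domains*, J. Math. Soc. Japan 46 (1994).
- [G] G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations*, 2nd ed., Springer, 2011.
- [GS] Y. Giga, H. Sohr, *On the Stokes operator in exterior domains*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 36 (1989).
- [HKSSY] M. Hieber, H. Kozono, A. Seyfert, S. Shimizu, T. Yanagisawa, *A characterization of harmonic $L^r$-vector fields in three dimensional exterior domains*, J. Geom. Anal. 32 (2022).
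- [K] T. Kato, *Strong solutions of the Navier–Stokes equation in Morrey spaces*, Bol. Soc. Brasil. Mat. 22 (1992).
- [KNSS] G. Koch, N. Nadirashvili, G. Seregin, V. Šverák, *Liouville theorems for the Navier–Stokes equations and applications*, Acta Math. 203 (2009).
- [KT] H. Koch, D. Tataru, *Well-posedness for the Navier–Stokes equations*, Adv. Math. 157 (2001).
- [KY] H. Kozono, M. Yamazaki, *Local and global unique solvability of the Navier–Stokes exterior problem with Cauchy data in the space $L^{n,\infty}$*, Houston J. Math. 21 (1995).
- [MYZ] C. Miao, B. Yuan, B. Zhang, *Well-posedness for the incompressible magneto-hydrodynamic system*, Math. Methods Appl. Sci. 30 (2007).
- [S] Z. Shen, *Resolvent estimates in $L^p$ for the Stokes operator in Lipschitz domains*, Arch. Ration. Mech. Anal. 205 (2012).
- [Y] N. Yamaguchi, *On an existence theorem of global strong solution to the magnetohydrodynamic system in three dimensional exterior domain*, arXiv:math/0605265.
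- [YZZ] B. Yuan, R. Zhang, P. Zhou, *Global strong solutions to the incompressible magnetohydrodynamic equations with density-dependent viscosity and vacuum in 3D exterior domains*, arXiv:2311.12873.
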